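\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\hm}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Fibers and lengths in intrinsic minimal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal disc in a metric space with a quadratic isoperimetric inequality factors through its intrinsic disc. We determine how far the first factor can be from a homeomorphism. The points with more than one preimage form a set of Hausdorff dimension zero, and an integral test describes exactly the gauge functions for which this set is always null. The test is optimal for every isoperimetric constant above the Euclidean one. We also show that the second factor preserves the length of all curves. This holds for every continuous Sobolev disc and fails for H\"older discs.
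\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A classical minimal disc is the composition of a homeomorphism onto an abstract surface and a length preserving map of that surface into the ambient manifold. Lytchak and Wenger \cite{LW18} constructed such a factorization $u=\bar u\circ P$ for minimal discs in metric spaces with a quadratic isoperimetric inequality. Their intermediate space $Z$ is a geodesic disc which inherits the isoperimetric inequality. For the two factors they obtain less than in the smooth case. The map $P$ is a uniform limit of homeomorphisms, and $\bar u$ preserves the length of those curves which lift through $P$.

In this paper we find the optimal size of the set over which $P$ is not injective, and we remove the restriction on the curves.

\subsection{Setting and construction}
Let $D\subset\R^2=\C$ be the open unit disc and let $X$ be a complete metric space. For a continuous map $u:\bar D\to X$ put
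$$d_u(x,y)=\inf\{\ell(u\circ\gamma):\gamma\text{ is a curve in }\bar D\text{ from }x\text{ to }y\}.$$
Identifying points at distance zero gives a metric space $Z$, in which infinite distances are allowed for the moment. We write $P:\bar D\to Z$ for the projection and $\bar u:Z\to X$ for the $1$-Lipschitz map with $u=\bar u\circ P$.

The space $X$ admits a \emph{$(C,l_0)$-isoperimetric inequality} if each Lipschitz loop of length $l\le l_0$ bounds a Sobolev disc of Hausdorff area at most $Cl^2$. A \emph{solution of the Plateau problem} for a Jordan curve $\Gamma\subset X$ is a Sobolev disc spanning $\Gamma$ which has least area and, among all such discs, least Reshetnyak energy $E_+^2$. We use the same assumptions as \cite{LW18}.

\medskip
\noindent{\bf General setting:}
\begin{itemize}
\item $X$ admits a $(C,l_0)$-isoperimetric inequality;
\item $\Gamma\subset X$ is a rectifiable Jordan curve;
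\item $u:\bar D\to X$ is a continuous solution of the Plateau problem for $\Gamma$;
\item $N\subset Z$ is the set of points with more than one preimage under $P$.
\end{itemize}

\subsection{Properties of the factorization}
A \emph{gauge} is a continuous, strictly increasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. We denote by $\hm^g$ the Hausdorff measure built from the sums $\sum g(\diam A_i)$. Our main result strengthens Theorems 1.1 and 1.4 of \cite{LW18}.

\begin{thm}\label{main}
In the general setting the following hold.
\begin{enumerate}
\item[(i)] The map $P$ restricts to a homeomorphism $\bar D\setminus P^{-1}(N)\to Z\setminus N$, and $\hm^g(N)=0$ for every gauge $g$ with
\begin{equation}\label{test}
\int_0^{1/2}\frac{dr}{g(r)\,r\log^2r}=\infty .
\end{equation}
The Hausdorff and packing dimensions of $N$ are zero.
\item[(ii)] The map $\bar u$ preserves the length of every curve in $Z$, rectifiable or not. The fibers of $P$ are the connected components of the fibers of $u$, and the fibers of $\bar u$ are totally disconnected.
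\end{enumerate}
\end{thm}

The best earlier bound for $N$ that we know of is $\hm^2(N)=0$, from \cite[Section 6]{LW18}. Condition \eqref{test} cannot be weakened.

\begin{thm}\label{sharp}
Let $C>\frac1{4\pi}$ and let $g$ be a gauge for which the integral in \eqref{test} is finite. Then there are a compact geodesic space $X$ with a $(C,\infty)$-isoperimetric inequality, a chord-arc curve $\Gamma\subset X$ and a Lipschitz solution $u$ of the Plateau problem for $\Gamma$, such that $N$ is a Cantor set with $\hm^g(N)>0$.
\end{thm}

For instance, if $g(r)=(\log\frac1r)^{-s}$ near $0$, then $\hm^g(N)$ vanishes for all minimal discs exactly when $s\ge1$.

Creutz and Romney \cite{CR} showed that $N$ can be non-empty for every $C>\frac1{4\pi}$, and that a single fiber can be homeomorphic to any planar cell-like set. Theorem \ref{sharp} produces uncountably many non-degenerate fibers in the same range of constants. This range is optimal: a proper geodesic space with a $(\frac1{4\pi},\infty)$-isoperimetric inequality is CAT(0) by \cite{LW18b}, and there minimal discs do not collapse continua, see \cite{Sta} and \cite[Section 1]{CR}.

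Part (ii) of Theorem \ref{main} answers \cite[Question 11.6]{LW18}; its relation to earlier work is explained below. The fibers of $\bar u$ need not be discrete or even countable (Example \ref{ex:cantor}).

\subsection{Sobolev discs}
Neither minimality nor the isoperimetric inequality is needed for part (ii). A \emph{$\delta$-chain} is a finite sequence $x_0,\dots,x_k$ with $|x_i-x_{i-1}|\le\delta$, and its \emph{cost} is $\sum d(u(x_{i-1}),u(x_i))$. Let $\sigma^\delta(x,y)$ be the infimal cost of $\delta$-chains in $\bar D$ from $x$ to $y$, and put $\sigma=\sup_{\delta>0}\sigma^\delta$. This is the pull-back pseudo-metric of Petrunin \cite{Pet}.

\begin{thm}\label{sob}
Let $X$ be any complete metric space and let $u:\bar D\to X$ be a continuous map in $W^{1,1}(D,X)$. Then $d_u=\sigma$, and $\bar u$ preserves the length of every curve in $Z$.
\end{thm}

For maps on general compact spaces $d_u$ and $\sigma$ may differ, \cite[4.2]{Pet}. Petrunin and Stadler prove equality for metric-minimizing discs, \cite[Proposition 3.1]{PS}. Moreover, Creutz \cite[Section 2.3]{Cre} quotes from \cite[Proposition 9.3]{PS} that equality holds whenever $P$ is continuous and $u$ has \emph{no bubbles}, meaning that every component of the complement of a fiber meets $S^1$. Minimal discs have these two properties, so the quoted statement would imply Theorem \ref{main}(ii). However, Example \ref{ex:hoelder} gives, for each $\alpha<1$, an $\alpha$-H\"older disc with both properties for which $\bar u$ collapses a non-constant curve. Hence the statement in the quoted form needs a further assumption, and we do not use it. Theorem \ref{sob} covers the application made in \cite{Cre}.

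When $u$ is the map collapsing a planar continuum, Theorem \ref{sob} says that two points of the continuum are joined by a curve of arbitrarily small length outside of it. This case was asked by Petrunin and settled by Banakh \cite{Ban}. Our proof by successively finer grids is in the same spirit.

\subsection{Structure of the paper}
Section \ref{sec:prel} lists the results we rely on. In Section \ref{sec:chains} we prove Theorem \ref{sob} and Theorem \ref{main}(ii). In Section \ref{sec:size} we show that fibers running side by side have exponentially close images, and deduce Theorem \ref{main}(i). Theorem \ref{sharp} is proved in Section \ref{sec:sharp}. Section \ref{sec:ex} contains the two examples and a question.

\section{Preliminaries}\label{sec:prel}

\subsection{Curves and Sobolev maps}
The length of a curve $c$ in a metric space equals $\int\#c^{-1}(p)\,d\hm^1(p)$, see \cite[2.10.13]{Fed}. Hence, if a simple arc $A$ lies in the image of a curve $\gamma$ in $\bar D$ and $u$ is continuous, then
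\begin{equation}\label{subarc}
\ell(u|_A)\le\ell(u\circ\gamma).
\end{equation}

A continuous map $u:\bar D\to X$ belongs to $W^{1,1}(D,X)$ if the functions $d(p,u(\cdot))$, $p\in X$, lie in $W^{1,1}(D)$ and their gradients have a common bound in $L^1(D)$. Applying Fubini's theorem for a countable dense set of points $p\in u(\bar D)$, we obtain:
\begin{itemize}
\item[(R)] $u$ has finite length on the intersection of $\bar D$ with almost every horizontal and almost every vertical line.
\end{itemize}

Every map in $W^{1,2}$ satisfies $\Area\le E_+^2$. Equality holds for \emph{conformal} maps, those whose metric differential is almost everywhere a multiple of the Euclidean norm. Precomposing a bounded Sobolev map with a conformal diffeomorphism of bounded domains preserves energy and area, \cite[Lemma 4.3]{LW18}.

\subsection{Minimal discs}
In the general setting $Z$ is a compact geodesic space, and $P$ is continuous with connected fibers, \cite[Theorem 1.1, Lemma 6.3]{LW18}.

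Let $O\subset D$ be bounded by a Jordan curve $T$. Then $E_+^2(u|_O)\le2\Area(u|_O)$ by \cite[Lemma 3.4, Section 5.1]{LW18}. If $\ell(u|_T)\le l_0$, then $\Area(u|_O)\le C\ell(u|_T)^2$ by \cite[Proposition 1.8]{LW18}. With $C'=\max\{C,\Area(u)/l_0^2\}$ we therefore have, for all Jordan curves $T$,
\begin{equation}\label{isop}
E_+^2(u|_O)\le2C'\,\ell(u|_T)^2 .
\end{equation}

\subsection{Recognizing minimal discs}
For the examples we need three further results.
\begin{itemize}
\item[(a)] Let $u:\bar D\to X$ be a continuous surjection onto a metric space, injective on $S^1$, whose fibers are points or arcs. Then $X$ is homeomorphic to $\bar D$, with boundary circle $u(S^1)$. This is a case of \cite[Corollary 7.12]{LW18}.
\item[(b)] A geodesic space homeomorphic to $\bar D$, in which $\hm^2(\Omega)\le C\ell(\partial\Omega)^2$ for all Jordan domains $\Omega$, admits a $(C,\infty)$-isoperimetric inequality. See \cite[Theorem 1.4]{LW20} and \cite[Section 2.3]{CR}.
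\item[(c)] In a compact space with a $(C,\infty)$-isoperimetric inequality, every rectifiable Jordan curve bounds a solution $v$ of the Plateau problem. It is continuous on $\bar D$, has Lusin's property (N), and hence satisfies $\Area(v)\ge\hm^2(v(D))$. See \cite{LW17} and \cite[Section 2]{CR}.
\end{itemize}

\begin{lem}\label{recog}
Let $X$ be compact with a $(C,\infty)$-isoperimetric inequality. Let $u:\bar D\to X$ be Lipschitz, conformal and injective on $S^1$, and put $\Gamma=u(S^1)$. Suppose that $A\subset X\setminus\Gamma$ satisfies $\hm^2(A)=\Area(u)$, and that $\Gamma$ is not contractible in $X\setminus\{a\}$ for any $a\in A$. Then $u$ is a solution of the Plateau problem for $\Gamma$.
\end{lem}

\begin{proof}
The solution $v$ from (c) covers $A$, so $\Area(v)\ge\Area(u)$ and $u$ minimizes area. Any other area minimizer $w$ satisfies $E_+^2(w)\ge\Area(w)=\Area(u)=E_+^2(u)$.
\end{proof}

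\section{Chains and curves}\label{sec:chains}

\subsection{Localizing chains}
In this section $u:\bar D\to X$ is any continuous map with property (R), and $\omega$ is its modulus of continuity. For a compact convex set $Q\subset\bar D$, define $\sigma_Q^\delta$ and $\sigma_Q$ as in the introduction, using only chains in $Q$. For every curve $\gamma$ in $Q$ from $x$ to $y$ we have
\begin{equation}\label{trivial}
d(u(x),u(y))\le\sigma_Q^\delta(x,y)\le\sigma_Q(x,y)\le\ell(u\circ\gamma).
\end{equation}
If $x_k\to x$ and $y_k\to y$ in $Q$ and $\delta_k\to0$, then adding $x$ and $y$ to the ends of a chain shows
\begin{equation}\label{lsc}
\sigma_Q(x,y)\le\liminf_{k\to\infty}\sigma_Q^{\delta_k}(x_k,y_k).
\end{equation}

\begin{lem}\label{local}
Let $\sigma_Q(x,y)<\infty$ and $r,\epsilon>0$. Then there are points $x=z_0,\dots,z_m=y$ and compact convex sets $Q_i\subset Q$ of diameter at most $r$ containing $z_{i-1}$ and $z_i$, such that
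$$\sum_{i=1}^m\sigma_{Q_i}(z_{i-1},z_i)\le\sigma_Q(x,y)+\epsilon .$$
\end{lem}

\begin{proof}
Choose finitely many lines as in (R) which cut $Q$ into closed convex \emph{cells} of diameter at most $r$. Let $G$ be the intersection of $Q$ with the union of these lines. For a segment $I=[p,q]$ in one of the lines, with $I\subset Q$, put
$$\ex(I)=\ell(u|_I)-d(u(p),u(q)).$$
By the triangle inequality, $\ex(J)\le\ex(I)$ whenever $J\subset I$. By the definition of length we can write $G$ as a union of such segments $I_1,\dots,I_n$, possibly degenerate, of diameter at most $r$ and with $\sum_j\ex(I_j)\le\epsilon$.

Take a $\delta$-chain in $Q$ from $x$ to $y$ of cost at most $\sigma_Q(x,y)+\delta$, and let $\beta:[0,1]\to Q$ be the polygon through its points. Put $b_0=0$. Suppose that $b_{i-1}$ and the indices $j_1,\dots,j_{i-1}$ have been chosen. If $\beta([b_{i-1},1])$ meets no segment with a new index, put $a_i=1$ and stop. Otherwise let $a_i$ be the first time in $[b_{i-1},1]$ at which $\beta$ meets a segment $I_{j_i}$ with a new index, and let $b_i$ be the last time at which $\beta$ meets $I_{j_i}$.

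At most $n$ indices are chosen. The curve $\beta$ avoids $G$ on $(b_{i-1},a_i)$, so $\beta([b_{i-1},a_i])$ lies in a single cell.

Insert the points $\beta(a_i),\beta(b_i)$ into the chain. This raises the cost by at most $4n\,\omega(\delta)$. The part of the chain belonging to $[b_{i-1},a_i]$ is a $\delta$-chain in a cell. By \eqref{trivial} and the monotonicity of $\ex$, the part belonging to $[a_i,b_i]$ costs at least
$$d\bigl(u(\beta(a_i)),u(\beta(b_i))\bigr)\ge\sigma^\delta_{I_{j_i}}(\beta(a_i),\beta(b_i))-\ex(I_{j_i}).$$
We have thus found points $x=z_0,\dots,z_m=y$, with $m\le2n+1$, and sets $Q_i\ni z_{i-1},z_i$, each a cell or one of the segments, such that
$$\sum_i\sigma^\delta_{Q_i}(z_{i-1},z_i)\le\sigma_Q(x,y)+\delta+4n\,\omega(\delta)+\epsilon .$$
The cells and segments do not depend on $\delta$. Along some sequence $\delta\to0$, the number $m$ and the sets $Q_i$ are therefore constant and the points $z_i$ converge. Now apply \eqref{lsc}.
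\end{proof}

\begin{prop}\label{equal}
We have $d_u=\sigma$.
\end{prop}

\begin{proof}
By \eqref{trivial}, $\sigma\le d_u$. Let $\sigma(x,y)<\infty$ and $\epsilon>0$. Apply Lemma \ref{local} in $\bar D$, then in each of the resulting sets, and so on, with total error at most $2^{-k}\epsilon$ in step $k$. Repetitions of points are allowed.

We obtain increasing partitions $T_k$ of $[0,1]$ with mesh tending to $0$, and a map $\gamma:\bigcup T_k\to\bar D$ with $\gamma(0)=x$ and $\gamma(1)=y$. To each interval $J=[s,t]$ of $T_k$ belongs a convex set $Q_J\ni\gamma(s),\gamma(t)$ of diameter at most $2^{-k}$. These sets are nested in the same way as the intervals, and
$$\sum_{J=[s,t]}\sigma_{Q_J}(\gamma(s),\gamma(t))\le\sigma(x,y)+\epsilon$$
for each $k$. The piecewise linear interpolations of $\gamma|_{T_l}$ map $J$ into $Q_J$ for all $l\ge k$. Hence they converge uniformly to a curve extending $\gamma$. Since the mesh tends to $0$, the first inequality in \eqref{trivial} gives $\ell(u\circ\gamma)\le\sigma(x,y)+\epsilon$.
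\end{proof}

\begin{cor}\label{near}
Let $u$ be constant on a continuum $K\subset\bar D$ and let $\eta>0$. Then any two points of $K$ are joined by a curve $\gamma$ in the $\eta$-neighborhood of $K$ with $\ell(u\circ\gamma)<\eta$.
\end{cor}

\begin{proof}
The map $v=(u,\dist(\cdot,K)):\bar D\to X\times\R$ has property (R) and is constant on $K$. Any two points of $K$ are joined by $\delta$-chains in $K$ for all $\delta>0$. By Proposition \ref{equal}, they are joined by a curve $\gamma$ with $\ell(v\circ\gamma)<\eta$.
\end{proof}

\subsection{Lengths in $Z$}

\begin{proof}[Proof of Theorem \ref{sob}]
The equality $d_u=\sigma$ is Proposition \ref{equal}. Let $c:[0,1]\to Z$ be a curve. Choose $x_t\in P^{-1}(c(t))$ and fix $\delta>0$. We claim that for each $t$ and all $s$ sufficiently close to $t$,
\begin{equation}\label{step}
\sigma^\delta(x_s,x_t)\le d\bigl(\bar u(c(s)),\bar u(c(t))\bigr).
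\end{equation}

Let $K$ be the component of $u^{-1}(u(x_t))$ containing $x_t$. If $s_k\to t$, there are curves $\gamma_k$ from $x_t$ to $x_{s_k}$ with $\ell(u\circ\gamma_k)\to0$. Every subsequential Hausdorff limit of their images is a continuum through $x_t$ on which $u$ is constant, and so lies in $K$. Hence $\dist(x_s,K)\to0$ as $s\to t$. For $s$ close to $t$, one step of size at most $\delta$ leads from $x_s$ to $K$, and chains inside $K$ cost nothing. This proves \eqref{step}.

By compactness, $[0,1]$ has a partition whose consecutive points satisfy \eqref{step}. Thus $\sigma^\delta(x_0,x_1)\le\ell(\bar u\circ c)$ for all $\delta$, and
$$d_Z(c(0),c(1))=\sigma(x_0,x_1)\le\ell(\bar u\circ c).$$
Applied to subintervals this gives $\ell(c)\le\ell(\bar u\circ c)$. The reverse inequality holds since $\bar u$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The first claim follows from Theorem \ref{sob}. By Corollary \ref{near}, $P$ is constant on each component of a fiber of $u$. Since the fibers of $P$ are connected, they are exactly these components. If $\bar u$ is constant on a continuum $A\subset Z$, then $P^{-1}(A)$ is a continuum on which $u$ is constant. Hence $A$ is a point.
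\end{proof}

\section{The size of the set $N$}\label{sec:size}
Throughout this section we work in the general setting.

\subsection{Long quadrilaterals}
The following estimate is a version, for strips, of the energy decay which goes back to Morrey and underlies the regularity theory in \cite{LW17}.

\begin{lem}\label{decay}
There are constants $\kappa>0$ and $B\ge e\cdot\diam Z$ with the following property. Let $\phi:[-L,L]\times[0,1]\to D$ be an embedding which is conformal in the interior. Suppose that $u\circ\phi$ has length at most $\eta$ on each of the two horizontal sides. Then the images of these sides under $P\circ\phi$ have distance at most $B(e^{-\kappa L}+\eta)$.
\end{lem}

\begin{proof}
Put $A=6C'$ and $\kappa=\frac1{2A}$. Let $\mathcal E(t)$ be the energy of $u\circ\phi$ on $(-t,t)\times(0,1)$, and let $l(t)$ be its length on $\{t\}\times[0,1]$. The function $\mathcal E$ is absolutely continuous, and by the Cauchy--Schwarz inequality
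$$l(t)^2+l(-t)^2\le\mathcal E'(t)$$
for almost all $t\in(0,L)$. Applying \eqref{isop} to $\phi((-t,t)\times(0,1))$ we get
$$\mathcal E(t)\le2C'\bigl(l(t)+l(-t)+2\eta\bigr)^2\le A\bigl(\mathcal E'(t)+4\eta^2\bigr).$$
Hence $(\mathcal E(t)-4A\eta^2)e^{-t/A}$ is non-decreasing. If $L\ge1$, it follows that
$$\mathcal E(1)\le4A\eta^2+E_+^2(u)\,e^{(1-L)/A}.$$
Some $t\in(0,1)$ satisfies $l(t)^2\le\mathcal E(1)$, and the distance in question is at most $l(t)$. If $L<1$, we bound the distance by $\diam Z$. In both cases it suffices to take
$$B=\max\bigl\{2\sqrt A,\ e^\kappa E_+^2(u)^{1/2},\ e^{1+\kappa}\diam Z\bigr\}.\qedhere$$
\end{proof}

\subsection{Fibers crossing a rectangle}
Let $R\subset D$ be a closed rectangle with sides parallel to the axes, and declare one of the two directions to be vertical. Cut $R$ into three congruent horizontal strips and let $R'$ be the closed middle one. Denote by $N_R$ the set of all $q\in Z$ such that $P^{-1}(q)$ contains a continuum which lies in the interior of $R$ and meets both components of $R\setminus R'$.

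\begin{lem}\label{cover}
The set $N$ is the union of a countable set and countably many sets $N_R$.
\end{lem}

\begin{proof}
The non-degenerate fibers contained in $S^1$ are disjoint arcs, so there are only countably many. Any other non-degenerate fiber is a continuum containing a point $z\in D$. It therefore contains non-degenerate continua in arbitrarily small discs around $z$. Such a continuum projects onto a non-degenerate interval in one of the axes. We call this axis vertical and choose $R$ with rational vertices, of height slightly larger than the interval.
\end{proof}

\begin{prop}\label{variation}
For each $R$ there is $\Lambda<\infty$ such that every finite set $F\subset N_R$ has an enumeration $q_0,\dots,q_m$ with
\begin{equation}\label{var}
\sum_{i=1}^m\frac1{\log\bigl(B/d_Z(q_{i-1},q_i)\bigr)}\le\Lambda .
\end{equation}
\end{prop}

\begin{proof}
For $q\in F$ choose a continuum $K_q\subset P^{-1}(q)$ as in the definition of $N_R$. Let $\eta$ be so small that the $\eta$-neighborhoods of the $K_q$ are pairwise disjoint and lie in the interior of $R$.

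By Corollary \ref{near}, the neighborhood of $K_q$ contains a curve whose $u$-image has length less than $\eta$, and which runs from a point of $K_q$ below $R'$ to a point above $R'$. This curve contains a simple arc $A_q$ which joins the lower and upper sides of $R'$ and otherwise lies in the interior of $R'$. By \eqref{subarc} we have $\ell(u|_{A_q})<\eta$. Moreover, $P(A_q)$ lies within distance $\eta$ of $q$.

Enumerate $F$ so that these disjoint arcs are ordered from left to right. The arcs $A_{q_{i-1}}$ and $A_{q_i}$, together with two horizontal segments, bound a Jordan domain $V_i\subset R'$. The $V_i$ are pairwise disjoint. By the theorems of Riemann and Carath\'eodory there is a homeomorphism
$$\phi_i:[-L_i,L_i]\times[0,1]\to\bar V_i,$$
conformal in the interior, which takes the horizontal sides to the two arcs.

Let $H$ be the height of $R'$ and let $|\cdot|$ denote Lebesgue measure. Each curve $\phi_i(\cdot,s)$ has Euclidean length at least $H$. The Cauchy--Schwarz inequality and integration over $s$ give $H^2\le2L_i|V_i|$. Hence
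$$\sum_i\frac1{L_i}\le\frac{2|R'|}{H^2}.$$

By Lemma \ref{decay}, the numbers $d_i=d_Z(q_{i-1},q_i)-(B+2)\eta$ satisfy $d_i\le Be^{-\kappa L_i}$. For small $\eta$ they are positive, and then $\kappa L_i\le\log(B/d_i)$. Therefore
$$\sum_i\frac1{\log(B/d_i)}\le\frac{2|R'|}{\kappa H^2}=:\Lambda .$$
Finally, let $\eta\to0$ along a sequence for which the enumeration does not change.
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Since $P$ is a closed map, the continuous bijection $\bar D\setminus P^{-1}(N)\to Z\setminus N$ is a homeomorphism. By Lemma \ref{cover} it remains to estimate one set $N_R$.

For $F\subset N_R$, let $M_F(r)$ be the largest cardinality of a subset of $F$ with pairwise distances greater than $r/2$, and put $M=M_{N_R}$. Then $N_R$ is covered by $M(r)$ sets of diameter at most $r$.

Let $F$ be finite and enumerated as in \eqref{var}. Write $d_Z(q_{i-1},q_i)=Be^{-t_i}$, so that $t_i\ge1$ and $\sum1/t_i\le\Lambda$. Choose $t_*\ge1$, independent of $F$, such that $B\Lambda te^{-t}\le\frac12e^{-t/2}$ for all $t\ge t_*$.

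Given $t\ge t_*$, cut the sequence $q_0,\dots,q_m$ between $q_{i-1}$ and $q_i$ whenever $t_i<t$. Since $se^{-s}$ decreases for $s\ge1$, each resulting block has diameter at most
$$\sum_{t_i\ge t}Be^{-t_i}\le Bte^{-t}\sum_i\frac1{t_i}\le\tfrac12e^{-t/2}.$$
Thus $M_F(e^{-t/2})\le1+\#\{i:t_i<t\}$, and
$$\int_{t_*}^\infty M_F(e^{-t/2})\,\frac{dt}{t^2}\le1+\sum_i\frac1{t_i}\le1+\Lambda .$$
Let $F$ increase to a countable dense subset of $N_R$. Then $M_F$ increases to $M$, and the substitution $r=e^{-t/2}$ yields
\begin{equation}\label{entropy}
\int_0^{1/2}\frac{M(r)\,dr}{r\log^2r}<\infty .
\end{equation}

If $g$ satisfies \eqref{test}, then \eqref{entropy} forces $\liminf_{r\to0}M(r)g(r)=0$. Hence $\hm^g(N_R)=0$. Since $M$ is monotone, \eqref{entropy} also gives $M(r)=o(\log\frac1r)$. So $N_R$ has upper box dimension zero, which proves the statement on dimensions.
\end{proof}

\section{Minimal discs with many non-degenerate fibers}\label{sec:sharp}
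As in \cite{CR}, the space $X$ will be a disc with a degenerate conformal metric. We build the conformal factor from infinitely many pieces, in a way that does not increase the isoperimetric constant.

\subsection{Isoperimetric weights}
Call a continuous function $\rho:\bar D\to[0,\infty)$ \emph{$C$-isoperimetric} if
$$\int_O\rho^2\le C\Bigl(\int_{\partial O}\rho\Bigr)^2$$
for every domain $O\subset D$ bounded by a simple closed polygon. Positive multiples of such a function are again $C$-isoperimetric.

If all $\rho_j$ are $C$-isoperimetric and $\rho=(\sum\rho_j^2)^{1/2}$ is continuous, then $\rho$ is $C$-isoperimetric too. Indeed, Minkowski's inequality gives $\sum_j(\int_{\partial O}\rho_j)^2\le(\int_{\partial O}\rho)^2$.

The next lemma supplies the pieces. Its proof uses an almost holomorphic map which vanishes on a half-plane. Quasiregular curves with this vanishing property were constructed in \cite{IVV}; we need distortion close to $1$.

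\begin{lem}\label{weight}
Let $\lambda\ge1$ and $C_\lambda=\frac{2\lambda+3}{2\lambda+1}\cdot\frac1{4\pi}$. Let $U\subset\C$ be open, and let $\psi$ be an entire function whose real part is positive on $U$ and zero on $\partial U$. Then the function which equals $(\operatorname{Re}\psi)^\lambda|\psi'|$ on $U$ and $0$ elsewhere is $C_\lambda$-isoperimetric.
\end{lem}

\begin{proof}
Consider the Hilbert space $L^2((0,\infty),\C)$ with the symplectic form $\Theta(a,b)=\operatorname{Im}\int\bar ab$. Put $k=2\lambda+2$. For $z=x+iy$ with $x>0$ define an element of this space by
$$\Phi(z)(s)=x^ks^{(k-1)/2}e^{-sx+isy}.$$
Then $\Phi_x=(\frac kx-s)\Phi$ and $\Phi_y=is\Phi$, and $\|\Phi\|^2$ is a constant multiple of $x^k$. The probability measure proportional to $s^{k-1}e^{-2sx}ds$ has first moment $\frac k{2x}$ and second moment $\frac{k(k+1)}{4x^2}$. It follows that $\Phi_x$ and $\Phi_y$ are orthogonal for the real scalar product, and that
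$$\|\Phi_x\|^2=\|\Phi_y\|^2=\frac{k(k+1)}{4x^2}\|\Phi\|^2,\qquad\Theta(\Phi_x,\Phi_y)=\frac{k(k-1)}{4x^2}\|\Phi\|^2 .$$
After multiplying $\Phi$ by a constant, $\Phi$ is thus conformal with stretch factor $x^\lambda$, and
$$\Phi^*\Theta=\frac{k-1}{k+1}\,x^{2\lambda}\,dx\wedge dy .$$

Let $\Psi=\Phi\circ\psi$ on $U$ and $\Psi=0$ elsewhere. Since $\|\Phi\|=O(x^{\lambda+1})$, the map $\Psi$ is $C^1$. It is conformal, and its stretch factor is the function $\rho$ in the statement. The theorem of Stokes and Wirtinger's inequality give
$$\frac{k-1}{k+1}\int_O\rho^2=\int_O\Psi^*\Theta=\frac12\int_{\partial O}\Theta(\Psi,d\Psi)\le\frac1{4\pi}\Bigl(\int_{\partial O}\rho\Bigr)^2 .\qedhere$$
\end{proof}

\subsection{The construction}
Let $C$ and $g$ be as in Theorem \ref{sharp}, and fix $\lambda\ge1$ with $C_\lambda<C$. For large $n$ define $t_n>0$ by $g(e^{-t_n})=2^{-n}$. The sequence $t_n$ increases to $\infty$. The integral $\int^\infty dt/(t^2g(e^{-t}))$ converges by assumption, and $g(e^{-t})\le2^{-n}$ on $[t_n,t_{n+1}]$. Hence $\sum2^n(1/t_n-1/t_{n+1})<\infty$, and exchanging the order of summation gives
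$$\sum_n\frac{2^n}{t_n}=\sum_n2^n\sum_{j\ge n}\Bigl(\frac1{t_j}-\frac1{t_{j+1}}\Bigr)<\infty .$$
Put $c_1=3\pi(\lambda+1)$. Fix $m$ so large that the numbers $w_n=c_1/t_{m+n}$ satisfy
$$b:=\sum_{n\ge1}2^{n-1}w_n\le\tfrac12 .$$
Let $E\subset[0,b]$ be the Cantor set obtained by removing, in step $n$, a centered open interval of length $w_n$ from each of the $2^{n-1}$ remaining intervals. We call the removed intervals \emph{gaps of generation $n$}.

Put $c_0=\int_0^1\sin^\lambda(\pi s)\,ds$. For a gap $G=(a,a+w)$ define
$$\rho_G(x+iy)=\frac1{c_0w}\,\sin^\lambda\Bigl(\frac{\pi(x-a)}w\Bigr)\exp\Bigl(-\frac{\pi(\lambda+1)(y+2)}w\Bigr)$$
for $x\in G$, and $\rho_G=0$ elsewhere. This function is $C_\lambda$-isoperimetric by Lemma \ref{weight}, applied to $\psi(z)=-i\exp(i\pi(z-a)/w)$.

On $\bar D$ we have $1\le y+2\le3$. Hence $\rho_G\le e^{-\pi/w}/(c_0w)$ there. If $G$ has generation $n$, then every polygon $\gamma$ in $\bar D$ crossing the strip $G\times\R$ satisfies
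\begin{equation}\label{cross}
\int_\gamma\rho_G\ge e^{-c_1/w_n}=e^{-t_{m+n}} .
\end{equation}

Define $\rho\ge0$ on $\bar D$ by
$$\rho^2=\sum_G\rho_G^2+(-x)_+^{2\lambda}+(x-b)_+^{2\lambda}+(-y)_+^{2\lambda}+(y-\tfrac12)_+^{2\lambda}.$$
The series converges uniformly, because the strips are disjoint and $\max_{\bar D}\rho_G\to0$. Lemma \ref{weight}, with affine $\psi$, applies to the last four terms. So $\rho$ is continuous and $C_\lambda$-isoperimetric. Its zero set is
$$K=E\times[0,\tfrac12]\subset D .$$

Let $d_\rho(z,z')$ be the infimum of $\int_\gamma\rho$ over all polygons $\gamma$ in $\bar D$ from $z$ to $z'$. Let $X$ be the associated metric space and $u:\bar D\to X$ the projection.

\subsection{Proof of Theorem \ref{sharp}}
The space $X$ is compact and geodesic. Since $\rho$ is continuous, $u$ is Lipschitz and has metric differential $\rho(z)|\cdot|$ at every $z\in D$. By \eqref{cross}, the non-degenerate fibers of $u$ are exactly the segments $\{s\}\times[0,\frac12]$ with $s\in E$.

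By (a), $X$ is a closed disc with boundary $\Gamma=u(S^1)$. This is a chord-arc curve, since $\rho>0$ near $S^1$. The area formula gives $\hm^2(A)=\int_{u^{-1}(A)}\rho^2$ for Borel sets $A\subset X$.

\emph{The isoperimetric inequality.} Let $\Omega\subset X$ be a Jordan domain whose boundary $T$ has finite length $l$. Let $A\subset\Omega$ be compact and let $\epsilon>0$. Choose closely spaced points on $T$, and join preimages of consecutive points by almost minimizing polygons. This gives a closed polygon $\gamma$ in $\bar D$ with $\int_\gamma\rho<l+\epsilon$. We can make $u\circ\gamma$ so close to a parametrization of $T$ that the two loops are homotopic in $X\setminus A$.

Let $z\in u^{-1}(A)\setminus K$. Then $z$ is the only preimage of $u(z)$, and $T$ is not contractible in $X\setminus\{u(z)\}$. Hence $\gamma$ has non-zero winding number around $z$. Decompose $\gamma$ into simple closed polygons $\gamma_j$ and segments run back and forth. Then $z$ is enclosed by one of the $\gamma_j$. Therefore
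$$\hm^2(A)\le C_\lambda\sum_j\Bigl(\int_{\gamma_j}\rho\Bigr)^2\le C_\lambda(l+\epsilon)^2 .$$
Thus $\hm^2(\Omega)\le C_\lambda l^2$, and by (b) the space $X$ admits a $(C,\infty)$-isoperimetric inequality.

\emph{Minimality.} Lemma \ref{recog}, with $A=X\setminus\Gamma$, shows that $u$ solves the Plateau problem. We have $d_u\ge d_\rho$ by definition. Also $d_u\le d_\rho$, because $\ell(u\circ\gamma)\le\int_\gamma\rho$ for polygons. Hence $Z=X$, $P=u$ and $N=u(K)$. In particular, $N$ is homeomorphic to $E$.

\emph{The measure of $N$.} The $2^n$ intervals remaining after step $n$ divide $N$ into $2^n$ pieces. By \eqref{cross}, these have mutual distances at least $e^{-t_{m+n}}$. Let $\nu$ be the probability measure on $N$ which gives mass $2^{-n}$ to each such piece, for every $n$. A set whose diameter $r$ lies in $[e^{-t_{m+n+1}},e^{-t_{m+n}})$ meets at most one piece of level $n$. Its $\nu$-measure is thus at most
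$$2^{-n}=2^{m+1}g(e^{-t_{m+n+1}})\le2^{m+1}g(r).$$
Consequently $\hm^g(N)\ge2^{-m-1}>0$. \qed

\section{Examples and Questions}\label{sec:ex}
We first show that H\"older continuity cannot replace the Sobolev assumption in Theorem \ref{sob}. The continuum used here is the classical Cantor meander.

\begin{example}\label{ex:hoelder}
\emph{For each $\alpha\in(0,1)$ there is an $\alpha$-H\"older disc $u$ without bubbles such that $P$ is $\alpha$-H\"older and $\bar u$ is constant on a non-constant curve.}

Put $\theta=2^{-1/\alpha}$. Let $E\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $\theta$, and let $f:[0,1]\to[0,1]$ be its Cantor function, which is $\alpha$-H\"older. Let $F_0$ and $F_1$ be the unions of $E$ with the gaps of even and of odd generation, respectively. The set
$$K=(F_0\times\{0\})\cup(E\times[0,1])\cup(F_1\times\{1\})$$
projects onto $[0,1]$ with connected fibers, so it is a continuum. Its complement is connected. For convenience we use as domain a closed disc $\Delta\supset[-1,2]^2$.

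Put $\rho=\dist(\cdot,K)^{\alpha-1}$ and $h=\dist(\cdot,K)^\alpha/\alpha$. Let $d_\rho$ be the length metric with density $\rho$ on $\Delta\setminus K$, and set $d_\rho=\infty$ if one of the points lies in $K$. Since $h$ is $1$-Lipschitz for $d_\rho$, the formula
$$d(z,z')=\min\{d_\rho(z,z'),\,h(z)+h(z')\}$$
defines a metric on $X=\Delta/K$. The projection $u:\Delta\to X$ has no bubbles, and outside $K$ it is a local isometry for $d_\rho$.

\emph{Upper bound.} We claim that $d_u(z,z')\le\mathrm{const}\cdot r^\alpha$, where $r=|z-z'|$. If $\dist(z,K)\ge2r$, use the straight segment.

Otherwise, move from $z$ and $z'$ to nearest points of $K$, at a cost of at most $(3r)^\alpha/\alpha$ each. The abscissae $s\le s'$ of these two points differ by at most $6r$. If $[s,s']$ misses $E$, the points lie on one horizontal segment of $K$. If not, we move inside $K$ to points $(a,1)$ and $(a',1)$ with $a,a'\in E\cap[s,s']$. We join these by the legs of the right isosceles triangle above them, at a cost of at most $\mathrm{const}\cdot|a-a'|^\alpha$. This proves the claim, so $P$ and $u$ are $\alpha$-H\"older.

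\emph{Lower bound.} Removing the gaps of generation $n$ from $[0,1]$ leaves a finite union $A_n$ of closed intervals. They have mutual distances at least $(1-2\theta)\theta^{n-1}$, and $f$ oscillates by at most $2^{1-n}$ on each. Let $f_n:A_n\to\R$ be equal, on each interval, to the value of $f$ at its left endpoint. Then $|f_n-f|\le2^{1-n}$. Since $\theta^\alpha=\frac12$, the functions $f$ and $f_n$ have a common $\alpha$-H\"older constant $L$.

Let $\gamma:[0,1]\to\Delta$ run from $(0,0)$ to $(1,0)$, and let $s$ be its first coordinate. Put $T=\gamma^{-1}(K)$ and let $(a_j,b_j)$ be the components of $[0,1]\setminus T$. On $(a_j,b_j)$ we have $\rho\ge|\gamma-\gamma(a_j)|^{\alpha-1}$, and therefore
\begin{equation}\label{exc}
\alpha\,\ell(u\circ\gamma)\ge\sum_j|s(a_j)-s(b_j)|^\alpha .
\end{equation}

By uniform continuity, finitely many points of $T$ divide $[0,1]$ into intervals $[t,t']$ of two kinds. Either $(t,t')$ is one of the $(a_j,b_j)$, or $\gamma([t,t'])$ has diameter less than $1$. In the second case $\gamma([t,t'])$ misses one of the lines $y=0$ and $y=1$. Then $s(T\cap[t,t'])$ lies in $F_0$ or in $F_1$, and so in $A_n$ for infinitely many $n$. For these $n$ the function $f_n\circ s$ is locally constant on $T\cap[t,t']$, so its total change is the sum of its jumps over the intervals $(a_j,b_j)\subset[t,t']$. Letting $n\to\infty$ we obtain
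$$|f(s(t))-f(s(t'))|\le L\sum_{(a_j,b_j)\subset[t,t']}|s(a_j)-s(b_j)|^\alpha .$$
In the first case this inequality is clear. Summing and using \eqref{exc}, we get $1\le L\alpha\,\ell(u\circ\gamma)$. Hence $P(0,0)\ne P(1,0)$, although $\sigma$ vanishes on $K\times K$.

Finally, $P|_K$ is constant on vertical segments, so it factors through the projection $K\to[0,1]$. This gives a non-constant curve $c$ in $Z$ for which $\bar u\circ c$ is constant.
\end{example}

Next we show that total disconnectedness in Theorem \ref{main}(ii) cannot be improved to countability.

\begin{example}\label{ex:cantor}
\emph{There is a minimal disc for which $P$ is a homeomorphism and $\bar u$ is constant on a Cantor set.}

Let $J\subset D$ be a closed segment and $S\subset J$ a Cantor set. Put $f=\dist(\cdot,S)$. Let $X$ be the metric space defined by the pseudo-metric
$$d(z,z')=\min\Bigl\{|z-z'|,\ \min_{s,s'\in J}\bigl(|z-s|+|f(s)-f(s')|+|s'-z'|\bigr)\Bigr\}$$
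on $\bar D$, and let $u:\bar D\to X$ be the projection. Then $I=u(J)$ is isometric to an interval, and outside $J$ the map $u$ is an injective local isometry.

Consider a Lipschitz loop of length $l$ in $X$. If it misses $I$, it can be filled in $\bar D$. Otherwise it stays within distance $l/2$ of $I$. The linear homotopy from the identity of $\bar D$ to the nearest point projection onto $J$ descends to a homotopy of $1$-Lipschitz maps of $X$. It pushes the loop into $I$ with speed at most $l/2$. The Hausdorff Jacobian of a seminorm is at most $\frac\pi2$ times the product of its values on the two coordinate vectors, so the area swept out is at most $\frac\pi4l^2$. Loops in $I$ bound discs of zero area. Thus $X$ admits a $(1,\infty)$-isoperimetric inequality.

Collapsing $I$ maps $X$ onto the disc $\bar D/J$. Hence Lemma \ref{recog} applies with $A=u(D\setminus J)$, and $u$ is a solution of the Plateau problem. Its fibers are totally disconnected, so $P$ is a homeomorphism. The map $\bar u$ is constant on $P(S)$.
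\end{example}

In this example the fiber $P(S)$ lies on a rectifiable curve. We do not know the analogue of Theorems \ref{main}(i) and \ref{sharp} for the second factor.

\begin{quest}
How large can the Hausdorff dimension of a fiber of $\bar u$ be, in terms of the isoperimetric constant $C$?
\end{quest}

\end{document}
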